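\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\ind{{\bf 1}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}

\title[The almost sure persistence exponent]{The almost sure persistence exponent for random walks in random scenery and on randomly oriented lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random walk in random scenery; Matheron--de Marsily model; persistence; quenched exponent; random walk in random environment}

\begin{document}

\begin{abstract}
Random walks in random scenery on $\ZZ$, and random walks on $\ZZ^2$ with randomly oriented horizontal layers, have persistence exponent $1/4$ when one averages over the environment. We consider the same problem in a fixed environment. Under moment assumptions, we prove that the persistence probability is almost surely $n^{-\theta+o(1)}$, that $\theta$ is a universal constant, and that $\theta>1/2$.
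\end{abstract}

\maketitle

\section{Introduction and main results}

Random walks in random scenery go back to Kesten and Spitzer \cite{KS} and to Borodin \cite{Borodin}. They are built from two independent i.i.d.\ families: the steps $(X_k)_{k\ge1}$ of a random walk $S_n=X_1+\dots+X_n$ on $\ZZ$, and a real valued scenery $\xi=(\xi_z)_{z\in\ZZ}$. The {\it random walk in random scenery (RWRS)} is
$$Z_n:=\sum_{k=1}^n\xi_{S_k},\qquad n\ge0 .$$
Throughout the paper, $X_1$ is centered with variance $\sigma^2\in(0,\infty)$, and its support generates the group $\ZZ$. The variable $\xi_0$ is centered with variance $\sigma_\xi^2>0$, and has a finite moment of some order $q>2$. We write $\PP$ for the joint (annealed) law and $P^\xi$ for the conditional (quenched) law given $\xi$. Under $\PP$, the process $(n^{-3/4}Z_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to a multiple of the Kesten--Spitzer process
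$$\Delta_t:=\int_\RR\mathcal L_t(y)\,\dd W(y),$$
where $\mathcal L$ is the local time of a standard Brownian motion $Y$, and $W$ is an independent two-sided Brownian motion \cite{KS}.

Our subject is the persistence probability in a given scenery,
$$p_n(x,\xi):=P^\xi\Big[\max_{k=1,\dots,n}Z_k\le x\Big].$$
For symmetric integer valued sceneries with light tails, Guillotin-Plantard and P\`ene \cite{GP} proved that its average $\EE[p_n(1,\xi)]$ is $n^{-1/4+o(1)}$. We show that $p_n(x,\xi)$ itself has a deterministic exponent, which is more than twice as large.

\begin{thm}\label{thm:rwrs}
There is a constant
$$\theta\in\big(\tfrac12,\infty\big),$$
depending neither on the law of $X_1$ nor on that of $\xi_0$, for which the following holds. Let $\kappa\ge2$ satisfy $\EE[|X_1|^\kappa]<\infty$ and set $\theta_\kappa:=\min(\theta,\kappa/2)$.
\begin{itemize}
\item[(i)] For almost every $\xi$ there is $x_0(\xi)<\infty$ such that, for every $x\ge x_0(\xi)$,
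$$n^{-\theta+o(1)}\le p_n(x,\xi)\le n^{-\theta_\kappa+o(1)}.$$
In particular, if $X_1$ has moments of every order, then
$$p_n(x,\xi)=n^{-\theta+o(1)}.$$
\item[(ii)] For every $x\in\RR$ and every $\vartheta<\theta_\kappa$ there is $c>0$ such that $\PP[p_n(x,\xi)>n^{-\vartheta}]\le n^{-c}$ for $n$ large enough.
\end{itemize}
\end{thm}

The restriction $x\ge x_0(\xi)$ is needed because the scenery near the origin may force $Z$ above a given level. Note that $\theta_\kappa>1/2$ already for $\kappa=2$. So, in a typical scenery, $Z$ is less persistent than a simple random walk, although it is more persistent on average. By (ii), the average is carried by a set of sceneries of polynomially small probability. The same constant governs the scaling limit.

\begin{thm}\label{thm:ks}
Almost surely, $\PP[\sup_{t\le T}\Delta_t\le1\,|\,W]=T^{-\theta+o(1)}$ as $T\to\infty$.
\end{thm}

The annealed exponent $1/4$ was predicted by Redner \cite{Redner} and Majumdar \cite{Maj}. It was obtained for $\Delta$ in \cite{CGPS}. The estimates of \cite{GP} were sharpened in \cite{GP2,AGP}, which give the exact order $n^{-1/4}$ for bounded sceneries. These proofs rest on the stationarity of the increments, which fails under $P^\xi$. In fact $Z$ has no limit law under $P^\xi$, as Guillotin-Plantard, Hu and Schapira \cite{GHS} showed. For deterministic sceneries, the theory of Berger, B\'ethencourt and Tardif \cite{BBT} concerns functionals with a single change of sign. To our knowledge, no quenched persistence exponent had been obtained for these models. The closest result we know is due to Mallein and Mi\l o\'s \cite{MM}, who found a quenched exponent larger than $1/2$ for a random walk above a frozen random wall. There the disorder is indexed by time, whereas our walk keeps returning to the same disorder.

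We turn to the layered medium of Matheron and de Marsily \cite{MdM}. Fix $\delta\in(0,1)$. From the site $(x,z)$, the walk $M$ jumps to $(x+\xi_z,z)$ with probability $\delta$, and otherwise makes a vertical step. Formally, let $(\varepsilon_k)_k$ be i.i.d.\ Bernoulli variables with parameter $\delta$ and let $(\tilde X_k)_k$ be i.i.d.\ integer valued variables, these two sequences and $\xi$ being independent. Set $X_k:=(1-\varepsilon_k)\tilde X_k$ and
\begin{equation}\label{eq:Z}
M_n:=(Z_n,S_n),\qquad Z_n:=\sum_{k=1}^n\varepsilon_k\xi_{S_k}.
\end{equation}
We keep the assumptions on $X_1$ and $\xi_0$, and the notation $p_n(x,\xi)$. When $\xi_z$ and $\tilde X_k$ take the values $\pm1$, $M$ is the walk on $\ZZ^2$ with randomly oriented horizontal lines studied in \cite{CP,GPN}.

\begin{thm}[Persistence on a fixed oriented lattice]\label{thm:mdm}
Theorem \ref{thm:rwrs} holds for the first coordinate of $M$, with the same constant $\theta$ and with $x_0(\xi)=0$.
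\end{thm}

The gap between the two exponents can be seen on the trajectories. The vertical motion ignores the environment, yet nearly all new columns are discovered along a sparse set of layers. Call $k\ge1$ a {\it record time} if $Z_k>\max_{0\le j<k}Z_j$.

\begin{coro}\label{cor}
Consider $M$ with $\xi_z\in\{-1,1\}$. There are $c>0$ and sets $\mathcal C_n\subset\ZZ$, depending only on $\xi$, such that $\sup_z\PP[z\in\mathcal C_n]\le n^{-c}$ for $n$ large, and such that the proportion of the record times $k\le n$ for which $S_k\in\mathcal C_n$ tends to $1$ in $\PP$-probability.
\end{coro}

We do not determine the value of $\theta$; it is defined by formula \eqref{eq:gamma} below. Let us explain where the threshold $1/2$ comes from. For time $0$ to be an extremum of a two-sided trajectory on $[-n,n]$, the future must persist in the scenery $\xi$ and the past in the scenery $-\xi$. Given $\xi$, these two events are independent. The product of their probabilities has mean of order at most $1/n$, which suggests $2\theta\ge1$. This product is also, roughly, the density of the layer in which the extremum is reached. We prove that this density is far from constant on a positive fraction of the scales, and this makes the inequality strict.

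Splitting a path at its extremum is the classical idea of Sparre Andersen; see \cite{DDG} for its use with integrated walks. As in \cite{MM}, the exponent is produced by Kingman's theorem. Proposition \ref{prop:sep} is a weak form of the separation lemmas of Lawler \cite{Lawler}, and the accumulation of a loss over many scales is in the spirit of Bourgain's bound on the dimension of harmonic measure \cite{Bourgain}.

Section \ref{sec:prelim} contains estimates for the walk in a deterministic environment and a coupling of the scenery with $W$. The theorems and the corollary are proved in Section \ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

We treat the two models together: the RWRS is given by \eqref{eq:Z} with $\varepsilon_k\equiv1$ and $\delta=1$. The letters $C,c$ denote positive constants which may change from line to line. Numbered constants are fixed.

\subsection{A quenched invariance principle}

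An {\it environment} is a continuous function $w:\RR\to\RR$. It plays the role of a primitive of the scenery. We set
$$w_\rho(y):=\rho^{-1/2}w(\rho y),\qquad |w|_L:=\sup_{|y|\le L+1}|w(y)|,\qquad \osc(w;I):=\sup_Iw-\inf_Iw .$$
For $r\in[1,\infty)$ and $y\in r^{-1}\ZZ$, let $P^r_y$ be the law under which $S$ starts from $ry$, and set
$$Y_t:=\frac{S_{\lfloor r^2t/\sigma^2\rfloor}}{r},\qquad
\Delta^w_t:=\frac{\sigma^2}{\delta r}\sum_{1\le k\le r^2t/\sigma^2}\varepsilon_k\Big(w\Big(\frac{S_k}r\Big)-w\Big(\frac{S_k-1}r\Big)\Big).$$
We also allow $r=\infty$. Under $P_y:=P_y^\infty$, the process $Y$ is a Brownian motion started from $y\in\RR$, and
\begin{equation}\label{eq:ito}
\Delta^w_t:=2\int_{Y_0}^{Y_t}w(u)\,\dd u-2\int_0^tw(Y_s)\,\dd Y_s .
\end{equation}
For $w\in C^1$, It\^o's formula gives $\Delta^w_t=\int_0^tw'(Y_s)\,\dd s$. Starting points are always understood to lie in $r^{-1}\ZZ$ when $r<\infty$. For every $r\le\infty$ we have the following properties.
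\begin{itemize}
\item {\it Linearity.} $\Delta^w$ is linear in $w$ and vanishes when $w$ is constant.
\item {\it Locality.} While $Y$ stays in $[y_1,y_2]$, $\Delta^w$ depends only on the restriction of $w$ to $[y_1-1/r,y_2]$.
\item {\it Scaling.} Under $P^r_y$, the process $(\rho^{-1}Y_{\rho^2t},\rho^{-3/2}\Delta^w_{\rho^2t})_t$ has the law of $(Y,\Delta^{w_\rho})$ under $P^{r\rho}_{y/\rho}$.
\end{itemize}

\begin{lem}\label{lem:inv}
{\rm (i)} There is $C_0\ge8$ such that, for all $r\le\infty$, all $y$, $t$ and $w$,
$$E^r_y\Big[\sup_{s\le t}|\Delta^w_s|^2\Big]\le C_0^2\,t\,\|w\|_\infty^2 .$$
For $r=\infty$, $t$ may be a stopping time, with $E_y[t]$ in place of $t$ on the right.

{\rm (ii)} Let $r_n\to\infty$ (the value $r_n=\infty$ is allowed), $y_n\to y$, and $w^{(n)}\to w$ locally uniformly. Then $(Y,\Delta^{w^{(n)}})$ under $P^{r_n}_{y_n}$ converges in law, for the Skorokhod topology, to $(Y,\Delta^w)$ under $P_y$.
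\end{lem}

\begin{proof}
For $r=\infty$, (i) follows from \eqref{eq:ito} and Doob's inequality. Let $r<\infty$. For $\Phi:\ZZ\to\mathbb C$, write $\nabla^2\Phi(z):=\Phi(z+1)-2\Phi(z)+\Phi(z-1)$. The discrete Taylor formula reads
$$\Phi(z)-\Phi(0)-\tfrac z2\big(\Phi(1)-\Phi(-1)\big)=\sum_{j\in\ZZ}\tfrac12\big(|z-j|-|j|+z\operatorname{sgn}j\big)\nabla^2\Phi(j).$$
Its coefficients are nonnegative and have sum $z^2/2$. Hence the numbers $k_j:=\frac12(\EE|X_1-j|-|j|)$ are nonnegative with sum $\sigma^2/2$. If $\nabla^2\Phi$ is bounded, then
$$\EE[\Phi(z+X_1)]-\Phi(z)=\mathcal K\nabla^2\Phi(z),\qquad\text{where }\ \mathcal KF(z):=\sum_jk_jF(z+j).$$
The choice $\Phi(z)=e^{iuz}$ gives $\sum_jk_je^{iuj}=(1-\EE[e^{iuX_1}])/(2-2\cos u)$ for $u\notin2\pi\ZZ$. This does not vanish, since the support of $X_1$ generates $\ZZ$. The value at $u=0$ is $\sigma^2/2$. By Wiener's lemma, $\mathcal K$ has an inverse which is a convolution by a summable sequence.

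Set $F(z):=w(z/r)$ and $f(z):=F(z)-F(z-1)$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi(z+1)-\Phi(z)=\mathcal K^{-1}F(z)$. Then $\Phi$ is $C\|w\|_\infty$-Lipschitz and $\EE[\Phi(z+X_1)]-\Phi(z)=f(z)$. Therefore
$$\Phi(S_k)-\Phi(S_0)-\sum_{j=0}^{k-1}f(S_j)$$
is a martingale whose increments have variance at most $C\|w\|_\infty^2$. Doob's inequality, applied to this martingale and to $S$, bounds the $L^2$ norm of $\max_{k\le n}|\sum_{j<k}f(S_j)|$ by $C\sqrt n\,\|w\|_\infty$. It remains to consider
\begin{equation}\label{eq:rest}
\sum_{j=1}^k\varepsilon_jf(S_j)-\delta\sum_{j=0}^{k-1}f(S_j).
\end{equation}
For the RWRS this equals $f(S_k)-f(S_0)$. For the layered model it is the martingale $\sum_{j=1}^k(\varepsilon_j-\delta)f(S_{j-1})$. In both cases its maximum modulus over $k\le n$ has $L^2$ norm at most $2\sqrt n\,\|f\|_\infty$. Taking $n=\lfloor r^2t/\sigma^2\rfloor$ proves (i).

For (ii), Donsker's theorem and locality allow us to assume that $w$ has compact support and that $w^{(n)}\to w$ uniformly. By (i) and linearity, we may then assume that $w^{(n)}=w$ and that $w$ is smooth. In that case $f(z)=r^{-1}w'(z/r)+O(r^{-2})$. The bound on \eqref{eq:rest} shows that $\Delta^w_t-\int_0^tw'(Y_s)\,\dd s$ tends to $0$ in probability, locally uniformly in $t$. Donsker's theorem concludes the proof.
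\end{proof}

Let $W$ be a two-sided Brownian motion independent of $Y$, and take $r=\infty$. If $\phi$ is an even smooth mollifier, then $\Delta^{W*\phi}_t=\int(\mathcal L_t*\phi)\,\dd W$. Letting $\phi$ tend to the Dirac mass and using Lemma \ref{lem:inv}(i), we see that $\Delta^W$ is the Kesten--Spitzer process.

\subsection{Steering the walk}

We need a lower bound for the probability of increasing $\Delta^w$ without first decreasing it much. The strategy is to travel quickly to a small interval on which $w$ is nearly linear and increasing, and to stay there.

Let $\mathrm{id}(y):=y$. The process $\Delta^{\mathrm{id}}$ is nondecreasing, and $\Delta^{\mathrm{id}}_t=t$ when $r=\infty$. By Donsker's theorem and the law of large numbers, there are $c_0\in(0,\frac12)$ and $r_0\ge1$ such that, whenever $r\ell\ge r_0$ and $|y-z|\le2\ell$, the event
\begin{equation}\label{eq:block}
\sup_{s\le\ell^2}|Y_s-z|<3\ell,\qquad |Y_{\ell^2}-z|<\ell,\qquad \Delta^{\mathrm{id}}_{\ell^2}>\tfrac34\ell^2
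\end{equation}
has $P^r_y$-probability at least $2c_0$. Set $C_1:=C_0/\sqrt{c_0}$ and let $u$ be any environment. By locality, Lemma \ref{lem:inv}(i) and Chebyshev's inequality, with probability at least $c_0$ we have both \eqref{eq:block} and
\begin{equation}\label{eq:block2}
\sup_{s\le\ell^2}|\Delta^u_s|\le C_1\,\ell\,\osc(u;[z-4\ell,z+4\ell]).
\end{equation}

Let $\eta\in(0,1]$. We say that an integer $m\ge16/\eta$ is {\it $\eta$-admissible} for an environment $v$ if, with $\ell:=1/m$,
\begin{itemize}
\item[(A1)] $\osc(v;I)\le\eta/(100C_1)$ for every interval $I\subset[-2,2]$ of length $8\ell$;
\item[(A2)] $\osc(v-\ell^{-1/2}\mathrm{id};[z_*-4\ell,z_*+4\ell])\le\ell^{1/2}/(8C_1)$ for some $z_*\in[-1,1]$.
\end{itemize}

\begin{lem}\label{lem:steer}
Let $m$ be $\eta$-admissible for $v$. Assume that $r_0m\le r\le\infty$ and that
\begin{equation}\label{eq:close}
\osc(w-v;[-2,2])\le\frac{\eta}{100\,C_1\sqrt m}.
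\end{equation}
Set $C_2:=8\log(1/c_0)$. For every $K\ge1$ and $|y|\le1$ there is a deterministic time $t\le2K$ such that, with $P^r_y$-probability at least $\exp(-C_2Km^{3/2})$, all of the following hold:
\begin{itemize}
\item[(a)] $|Y_s|<3/2$ and $\Delta^w_s>-\eta$ for all $s\le t$;
\item[(b)] $|Y_t|\le1$ and $\Delta^w_t>K$;
\item[(c)] if $r=\infty$, each point of $[-1,1]$ is visited at a time $s\le t$ with $\Delta^w_s>K$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\ell=1/m$. Cut time into blocks of length $\ell^2$, rounded down to a whole number of steps if $r<\infty$. To each block we assign a center $z$, and we require \eqref{eq:block} and \eqref{eq:block2} for the process restarted at the beginning of the block. The first center is within $\ell$ of $y$, and consecutive centers are within $\ell$ of each other. By the Markov property, each block succeeds with conditional probability at least $c_0$.

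In a {\it travelling block} we take $u=w$. By (A1) and \eqref{eq:close}, $\Delta^w$ then stays within $\eta\ell/50$ of its value at the beginning of the block.

In a {\it climbing block} we take $z=z_*$ and $u=w-\ell^{-1/2}\mathrm{id}$. By (A2) and \eqref{eq:close}, the right side of \eqref{eq:block2} is at most $\ell^{3/2}/4$. Since $\Delta^w=\ell^{-1/2}\Delta^{\mathrm{id}}+\Delta^u$, the process $\Delta^w$ never falls more than $\ell^{3/2}/4\le\eta/4$ below its value at the beginning of the block. At the end it has gained at least $\ell^{3/2}/2$.

We travel from $y$ to $z_*$, perform $\lceil4Km^{3/2}\rceil$ climbing blocks, and then travel to $-5/4$, to $5/4$ and finally to $0$. There are at most $8m+4\le9m$ travelling blocks, so their total effect on $\Delta^w$ is less than $\eta/4$. The climbing blocks gain at least $2K$. Since $\ell\le1/16$, this gives (a), (b) and (c). The number of blocks is at most $8Km^{3/2}$, and their total duration is at most $8Km^{-1/2}\le2K$.
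\end{proof}

Let $\Lambda_\eta(v)$ be the smallest $\eta$-admissible integer for $v$. Set $\Gamma_\eta:=\Lambda_\eta^{3/2}$ and $\Gamma:=\Gamma_1$. For $v=W$, condition (A1) fails with probability at most $Cme^{-cm}$. Moreover $[-1,1]$ contains $\lfloor m/4\rfloor$ non-overlapping intervals of length $8\ell$. They satisfy the inequality in (A2) independently, each with a positive probability which, by scaling, does not depend on $m$. Hence, with constants depending on $\eta$,
\begin{equation}\label{eq:tail}
\PP[\Lambda_\eta(W)>m]\le Ce^{-cm},\qquad\text{and so}\qquad\EE[\Gamma_\eta(W)]<\infty .
\end{equation}

\subsection{Two crossing probabilities}

We call $1+\Delta^w_t$ the {\it height} at time $t$. It represents the distance to the barrier. For $L\ge2$, consider the events
\begin{align*}
A_L&:=\big\{\exists t:\ 1+\Delta^w_t>L^{3/2},\ \text{ and }\ 1+\Delta^w_s>0,\ |Y_s|<L\ \text{ for all }s\le t\big\},\\
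B_L&:=\big\{\exists t:\ \big(1+\Delta^w_t\ge(L/2)^{3/2}\text{ or }|Y_t|\ge L/2\big),\ \text{ and }\ 1+\Delta^w_s\ge0\ \text{ for all }s<t\big\},
\end{align*}
and set
$$a^r_L(w):=\inf_{|y|\le1}P^r_y[A_L],\qquad b^r_L(w):=\sup_{|y|\le1}P^r_y[B_L].$$
We omit the superscript when $r=\infty$. Both quantities depend only on the restriction of $w$ to $[-L-1,L+1]$. Apply the Markov property at the first time the height is at least $L^{3/2}$. Since a larger height can only help, scaling gives
\begin{equation}\label{eq:super}
a^r_{LL'}(w)\ge a^r_L(w)\,a^{rL}_{L'}(w_L).
\end{equation}
If the hypotheses of Lemma \ref{lem:steer} hold with $\eta=1$ and $m=\Lambda_1(v)$, the choice $K=2$ gives
\begin{equation}\label{eq:a2}
\log a^r_2(w)\ge-2C_2\,\Gamma(v).
\end{equation}

\begin{lem}\label{lem:semi}
If $r_n\to\infty$ and $|w^{(n)}-w|_L\to0$, then
$$\liminf_na^{r_n}_L(w^{(n)})\ge a_L(w)\qquad\text{and}\qquad\limsup_nb^{r_n}_L(w^{(n)})\le b_L(w).$$
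\end{lem}

\begin{proof}
We may assume that $w^{(n)}\to w$ uniformly on $\RR$. Choose starting points $y_n$ which are optimal up to $1/n$, and pass to a subsequence along which $y_n\to y$. By Lemma \ref{lem:inv}(ii) and Skorokhod's representation theorem, we may assume that the paths converge almost surely, locally uniformly, to a continuous path.

The event $A_L$ is defined by strict inequalities on a compact time interval. So if it holds for the limit, it holds for all large $n$. Suppose now that $B_L$ holds for infinitely many $n$, and let $t_n$ be the first time as in its definition. The $t_n$ are bounded, because the limit $Y$ leaves $[-L,L]$. Any limit point of $(t_n)$ shows that $B_L$ holds for the limit. Fatou's lemma gives both inequalities.
\end{proof}

\subsection{A strong approximation of the scenery}

Multiplying $\xi$ by a constant, we assume from now on that $\delta\sigma_\xi=\sigma^2$. Let $V$ be the environment which is affine between integers and satisfies $V(0)=0$ and $V(z)-V(z-1)=-\xi_z/\sigma_\xi$. Then, under $P^r_y$,
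\begin{equation}\label{eq:link}
\Delta^{V_r}_t=-r^{-3/2}Z_{\lfloor r^2t/\sigma^2\rfloor}.
\end{equation}

As in \cite{GHS}, we couple the scenery with a Brownian motion. Sakhanenko's theorem \cite{Sakh} (see also \cite{Shao}) states the following. Let $U_k$ be the partial sums of i.i.d.\ centered variables with variance $1$ and a finite moment of order $q>2$. They can be constructed together with a Brownian motion $W$ so that $\EE[\max_{k\le n}|U_k-W(k)|^q]\le Cn$ for all $n$.

We apply this on both half-lines. The fluctuations of $W$ between integers obey the same bound. We obtain a two-sided Brownian motion $W$ with $\EE[|V_r-W_r|_L^q]\le C_L\,r^{1-q/2}$ for $r\ge1$. With $\nu:=(q-2)/(4q)$, Markov's inequality gives
\begin{equation}\label{eq:coupling}
\PP\big[\,|V_r-W_r|_L>r^{-\nu}\big]\le C_L\,r^{-\nu}.
\end{equation}

\section{Proof of Theorems \ref{thm:rwrs}, \ref{thm:ks} and \ref{thm:mdm}}\label{sec:proofs}

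In the first three subsections $r=\infty$. We return to the discrete models in Section \ref{sec:upper}.

\subsection{Construction of the exponent}

For every $L>1$, the map $w\mapsto w_L$ preserves the law of $W$ and is ergodic. By \eqref{eq:tail} and \eqref{eq:a2}, $\log a_2(W)$ is integrable. In view of \eqref{eq:super}, Kingman's subadditive ergodic theorem shows that
\begin{equation}\label{eq:gamma}
\gamma:=\inf_{N\ge1}\frac{-\EE[\log a_{2^N}(W)]}{N\log2}\in[0,\infty),\qquad\theta:=\frac\gamma2,
\end{equation}
satisfy
\begin{equation}\label{eq:king}
\lim_{N\to\infty}\frac{\log a_{2^N}(W)}{N\log2}=-\gamma=-2\theta\qquad\text{almost surely and in }L^1 .
\end{equation}
This definition involves only the Brownian motions $Y$ and $W$, so $\theta$ is universal. We now show that it is not substantially easier to survive than to survive and end far from the barrier.

\begin{prop}\label{prop:sep}
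Almost surely, $\displaystyle\limsup_{N\to\infty}\frac{\log b_{2^N}(W)}{N\log2}\le-\gamma$.
\end{prop}

\begin{proof}
Fix $\alpha,\eta\in(0,1)$ and set $j_0:=\lfloor(1-\alpha)N\rfloor$. Let $T_\rho$ be the exit time of $Y$ from $(-\rho,\rho)$. For $j_0<j\le N$, let $F_j$ be the event that the height reaches $[\eta2^{3j/2},\infty)$ no later than $T_{2^j}$, without having been negative.

Suppose that $B_{2^{N+1}}$ holds and that no $F_j$ does. Then, for each $j_0<j\le N$, the height stays in $[0,\eta2^{3j/2}]$ up to time $T_{2^j}$. Hence $|\Delta^W_{T_{2^j}}-\Delta^W_{T_{2^{j-1}}}|\le\eta2^{3j/2}$. By the Markov property and scaling, for $|y|\le1$,
\begin{equation}\label{eq:sep1}
P_y[B_{2^{N+1}}]\le\prod_{j=j_0+1}^Ns_\eta(W_{2^j})+\sum_{j=j_0+1}^NP_y[F_j],
\end{equation}
where
$$s_\eta(w):=\max\Big(\eta,\ \max_{y'=\pm1/2}P_{y'}\big[|\Delta^w_{T_1}|\le\eta\big]\Big).$$
Given $Y$, the variable $\Delta^W_{T_1}$ is a nondegenerate Gaussian. By Fubini's theorem, $s_\eta(W)\downarrow0$ almost surely as $\eta\downarrow0$. Thus $\EE[\log s_\eta(W)]\to-\infty$.

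To bound $P_y[F_j]$, we build a trajectory in $A_{2^{N+1}}$ from an arbitrary point of $[-1,1]$, in four stages.
\begin{enumerate}
\item Reach $y$ with height at least $2$, using Lemma \ref{lem:steer}(c) with tolerance $1$ and $K=1$.
\item Let the restarted process realize $F_j$. The height is now at least $\eta2^{3j/2}$, and $|Y|\le2^j$.
\item Apply Lemma \ref{lem:steer} at scale $2^j$, with tolerance $\eta$ and $K=3$. The height stays positive and ends above $2^{3(j+1)/2}$.
\item Realize $A_2$ successively at the scales $2^{j+1},\dots,2^N$.
\end{enumerate}
By the strong Markov property and \eqref{eq:a2},
$$a_{2^{N+1}}(W)\ge P_y[F_j]\,\exp\Big(-3C_2\Big[\Gamma(W)+\max_{i\le N}\Gamma_\eta(W_{2^i})+\sum_{i=j_0+1}^N\Gamma(W_{2^i})\Big]\Big).$$
By \eqref{eq:tail} and the ergodic theorem, the square bracket is almost surely $\alpha N\,\EE[\Gamma(W)]+o(N)$. Combining this with \eqref{eq:king} and \eqref{eq:sep1}, we get
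$$\limsup_{N\to\infty}\frac{\log b_{2^{N+1}}(W)}N\le\max\big(\alpha\,\EE[\log s_\eta(W)],\ -\gamma\log2+3C_2\alpha\,\EE[\Gamma(W)]\big).$$
Let $\eta\to0$ and then $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ks}]
By Kolmogorov's inequality, locality and Lemma \ref{lem:inv}(i), for all $r\le\infty$ and $|y|\le1$,
\begin{equation}\label{eq:short}
P^r_y\Big[\inf_{s\le t}\Delta^w_s\le-1\Big]\le Ct\,(1+|w|_2^2).
\end{equation}
Since $-W$ has the law of $W$, it suffices to estimate $Q_T:=P_0[\inf_{t\le T}\Delta^W_t\ge-1]$.

If $L$ is the largest power of $2$ below $\sqrt T/\log T$, then
$$Q_T\le b_L(W)+P_0[T_{L/2}>T]\le b_L(W)+Ce^{-c(\log T)^2}.$$
If $L$ is the smallest power of $2$ above $\sqrt T\log T$, then \eqref{eq:short} at scale $L$ gives
$$Q_T\ge a_L(W)\big(1-C(\log T)^{-2}(1+|W_L|_2^2)\big).$$
The last factor tends to $1$ by the law of the iterated logarithm. The theorem follows from \eqref{eq:king} and Proposition \ref{prop:sep}.
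\end{proof}

\subsection{Relation to the location of the minimum}

Fix an environment $w$. Under $\mathbf P_y$, let $(Y_t)_{t\ge0}$ and $(Y_{-t})_{t\ge0}$ be independent Brownian motions started from $y$. The $\sigma$-finite measure $\mathbf P:=\int_\RR\mathbf P_y\,\dd y$ is invariant under time shifts.

We define $(\Delta^w_{-t})_{t\ge0}$ by applying \eqref{eq:ito} to the path $(Y_{-t})_{t\ge0}$ and to the environment $-w$. For smooth $w$ we then have $\Delta^w_t=\int_0^tw'(Y_s)\,\dd s$ for all $t\in\RR$. For general $w$, take smooth $w^{(n)}$ with $|w^{(n)}-w|_n\le2^{-n}$. By Lemma \ref{lem:inv}(i), $\Delta^{w^{(n)}}\to\Delta^w$ locally uniformly, $\mathbf P$-almost everywhere. So the increments of $\Delta^w$ commute with time shifts.

A {\it sojourn} in a bounded open interval $J$ is a connected component of $\{t:Y_t\in J\}$. Fix a bounded open interval $O\supset[-2,2]$. In the closure of each sojourn in $O$, we {\it mark} the first time at which $\Delta^w$ attains its minimum over this closure. For a Borel set $A\subset O$, put
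$$\mu(A):=\mathbf E\big[\#\{t\in[0,1):\ t\text{ is marked and }Y_t\in A\}\big].$$
This defines a measure on $O$, which depends on $w$.

Let $J$ be an open interval with $A\subset J\subset O$. When $Y_0\in J$, let $(\zeta^-,\zeta^+)$ be the sojourn in $J$ which contains $0$, and let $\zeta:=\zeta^+-\zeta^-$. A sojourn in $J$ contains at most one marked time. Let each marked time $t$ with $Y_t\in A$ spread a unit mass uniformly over its sojourn in $J$. By shift invariance and Tonelli's theorem, the mass sent by $[0,1)$ and the mass received by $[0,1)$ have the same integral under $\mathbf P$. This means that
\begin{equation}\label{eq:transport}
\mu(A)=\int_J\mathbf E_y\big[\zeta^{-1}\,\ind_{\{(\zeta^-,\zeta^+)\text{ contains a marked }t\text{ with }Y_t\in A\}}\big]\,\dd y .
\end{equation}

Assume that $\bar A\subset J$, and let $G_A$ be the event that $Y$ visits $\bar A$ during $(\zeta^-,\zeta^+)$. On $G_A\cap\{\zeta\le t\}$, the oscillation of $Y$ on $[-t,t]$ is at least the distance from $A$ to $\partial J$. This has probability at most $Ce^{-c/t}$, so
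\begin{equation}\label{eq:zeta}
\sup_{y\in J}\mathbf E_y[\zeta^{-3}\ind_{G_A}]<\infty .
\end{equation}
In particular, take $J=O=(-2R,2R)$ and $A=[-R,R]$ in \eqref{eq:transport}, and bound the indicator by $\ind_{G_A}$. Brownian scaling gives, for every $w$ and with an absolute constant,
\begin{equation}\label{eq:mass}
\mu([-R,R])\le C/R .
\end{equation}

We compare $\mu$ with the persistence probabilities in the environments $w$ and $-w$. Set
$$h_\pm(x,y):=P_y\big[x+\Delta^{\pm w}_t\ge0\text{ until }Y\text{ leaves }O\big],\qquad H_\pm:=\inf_{|y|\le1}h_\pm(1,y).$$

\begin{lem}\label{lem:mulow}
Let $m_+$ be $1$-admissible for $v$ and $m_-$ be $1$-admissible for $-v$. Assume that \eqref{eq:close} holds with $\eta=1$ for both $m=m_+$ and $m=m_-$. Then
$$\mu([-2,2))\ge\tfrac12\exp\big(-C_2(m_+^{3/2}+m_-^{3/2})\big)H_+H_- .$$
\end{lem}

\begin{proof}
Let $|y|\le1$. We ask the forward path to realize the event of Lemma \ref{lem:steer} with $K=1$, up to a time $t_+\le2$. We then ask that $\Delta^w\ge\Delta^w_{t_+}-1$ until $Y$ leaves $O$; note that $\Delta^w_{t_+}-1>0$. We ask the same of the backward path, with a time $t_-\le2$. All this has $\mathbf P_y$-probability at least $\exp(-C_2(m_+^{3/2}+m_-^{3/2}))H_+H_-$.

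Since $\Delta^w_0=0$, the marked time of the sojourn in $O$ containing $0$ then lies in $(-t_-,t_+)\subset(-2,2)$, and $|Y|<3/2$ at that time. The $\mathbf P$-integral of the number of such marked times is at most $4\mu([-2,2))$. Integrating over $y\in[-1,1]$ gives the result.
\end{proof}

The next lemma exhibits environments in which $\mu$ is far from uniform, whatever happens outside $[-2,2]$. They are perturbations of
$$\bar v(y):=\sqrt{m_0}\,|y|,\qquad m_0:=\lceil(800\,C_1)^2\rceil .$$
In $\bar v$, all the upper layers point one way and all the lower layers point the other way, so $\Delta^{\bar v}$ has no local minimum while $Y\ne0$. Note that $m_0$ is $1$-admissible for both $\bar v$ and $-\bar v$, with $z_*=1/2$ and $z_*=-1/2$ respectively.

\begin{lem}\label{lem:gap}
There are an integer $d\ge2$ and $\omega>0$ with the following property. Assume that $\osc(w-\bar v;[-2,2])\le\omega$, and cut $[-2,2)$ into $d$ half-open intervals of equal length. Then, for every bounded open interval $O\supset[-2,2]$, one of these $d$ intervals, say $A$, satisfies
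$$\mu(A)\le\frac{e^{-2}}d\,\mu([-2,2)).$$
\end{lem}

\begin{proof}
We take $\omega\le1/(100C_1\sqrt{m_0})$, so that Lemma \ref{lem:steer} applies to $\pm w$ with $m=m_0$ and $\eta=1$. No constant below depends on $\omega$, $w$ or $O$. Set $C_3:=C_2m_0^{3/2}$. Lemma \ref{lem:mulow} gives
\begin{equation}\label{eq:gap1}
\mu([-2,2))\ge\tfrac12e^{-2C_3}H_+H_- .
\end{equation}
Lemma \ref{lem:steer}(c) with $K=1+x$ and the strong Markov property give the Harnack inequality
\begin{equation}\label{eq:harnack}
h_\pm(x,y')\le e^{C_3(1+x)}H_\pm,\qquad x\ge0,\quad|y'|\le1 .
\end{equation}

Let $J:=(0,\lambda)$ and $D_0:=2C_0\lambda(\sqrt{m_0}+1)$, where $\lambda\in(0,1]$ is so small that $12\,C_3D_0\le1$. The exit time from $J$ has mean at most $\lambda^2$, and $\osc(w;\bar J)\le\sqrt{m_0}+1$. By Lemma \ref{lem:inv}(i), from any point of $J$, the process $|\Delta^{w}|$ reaches $D_0$ before $Y$ leaves $J$ with probability at most $1/4$. By the strong Markov property, it reaches $kD_0$ with probability at most $4^{-k}$. The same holds for the backward path. Hence $D:=\sup_{[\zeta^-,\zeta^+]}|\Delta^w|$ satisfies
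\begin{equation}\label{eq:expD}
\sup_{y\in J}\mathbf E_y\big[e^{12C_3D}\big]\le C .
\end{equation}

Choose $d$ so large that one of the $d$ intervals, $A$, has its closure in $J$. Let $F\subset G_A$ be the event that the minimum of $\Delta^w$ over $[\zeta^-,\zeta^+]$ is attained at a time when $Y\in A$. Suppose that $(\zeta^-,\zeta^+)$ contains a marked time $t$ with $Y_t\in A$. Then $F$ holds. Moreover $\Delta^w-\Delta^w_{\zeta^+}\ge-2D$ from time $\zeta^+$ until $Y$ leaves $O$, and the analogous statement holds backwards from $\zeta^-$. We apply the strong Markov property to the two independent halves of the path. By \eqref{eq:transport} and \eqref{eq:harnack},
\begin{align*}
\mu(A)&\le\int_J\mathbf E_y\big[\zeta^{-1}\ind_F\,h_+(2D,Y_{\zeta^+})\,h_-(2D,Y_{\zeta^-})\big]\dd y\\
&\le e^{2C_3}H_+H_-\int_J\mathbf E_y\big[\zeta^{-1}\ind_F\,e^{4C_3D}\big]\dd y .
\end{align*}
H\"older's inequality, \eqref{eq:zeta} and \eqref{eq:expD} then give
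\begin{equation}\label{eq:gap2}
\mu(A)\le C\,H_+H_-\int_J\mathbf P_y[F]^{1/3}\,\dd y .
\end{equation}

On $G_A$, let $\tau>0$ be the time elapsed between $\zeta^-$ and the next visit to $\bar A$. Set $\tau:=\infty$ off $G_A$. The variable $\tau$ does not depend on $w$. On $[\zeta^-,\zeta^+]$ we have $\Delta^w_t=\sqrt{m_0}\,t+\Delta^{w-\bar v}_t$. So $F$ implies $\tau\le2\sup_{[\zeta^-,\zeta^+]}|\Delta^{w-\bar v}|$, and Lemma \ref{lem:inv}(i) yields
$$\mathbf P_y[F]\le\mathbf P_y[\tau\le2\sqrt\omega\,]+C\omega .$$
By dominated convergence, the integral in \eqref{eq:gap2} tends to $0$ with $\omega$, uniformly in $w$. Comparing with \eqref{eq:gap1}, we obtain the lemma for $\omega$ small enough.
\end{proof}

\subsection{Proof that $\theta>1/2$}

Let $N\ge1$, $R:=2d^N$, $O:=(-2R,2R)$ and $w:=W$. For $0\le k\le N$, cut $[-R,R)$ into $d^{N-k}$ half-open intervals of length $4d^k$, which we call the intervals of generation $k$. Let $\Sigma_k$ be the average of $\log(\mu(I)/|I|)$ over the intervals $I$ of generation $k$. We bound $\EE[\Sigma_0]$ from both sides.

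Let $I$ be an interval of generation $0$. We move the origin to the center of $I$, which does not change the law of the increments of $W$. Then $I=[-2,2)$ and $O\subset(-L,L)$, where $L$ is the power of $2$ in $[3R,6R)$. To leave $O$ with positive height, it is enough to realize $A_L$ and then to reach the point $L$ by means of Lemma \ref{lem:steer}(c) at scale $L$. Therefore
$$H_\pm\ge a_L(\pm W)\exp\big(-C_2\Gamma(\pm W_L)\big).$$
We apply Lemma \ref{lem:mulow} with $v=W$ and $m_\pm=\Lambda_1(\pm W)$. By \eqref{eq:tail}, \eqref{eq:king} and the symmetry of $W$,
\begin{equation}\label{eq:ent1}
\EE[\Sigma_0]\ge2\,\EE[\log a_L(W)]-C=-(2\gamma+o(1))N\log d .
\end{equation}
In particular, all our intervals almost surely have positive mass.

Now let $I=[z-2\ell,z+2\ell)$ be an interval of generation $k\ge1$. Let $\varrho_1,\dots,\varrho_d$ be the fractions of $\mu(I)$ carried by its $d$ subintervals of generation $k-1$. The difference $\Sigma_{k-1}-\Sigma_k$ is the average over $I$ of $\frac1d\sum_i\log(d\varrho_i)$. Since $\log u\le u-1$, this quantity is always nonpositive.

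Call $I$ {\it special} if the environment $y\mapsto\ell^{-1/2}W(z+\ell y)$ satisfies the hypothesis of Lemma \ref{lem:gap}. This event has a probability $\pi_0>0$ which does not depend on $I$ or $N$. The affine change of variable which maps $I$ to $[-2,2)$ only multiplies $\mu$ by a constant. So if $I$ is special, one of the fractions, say $\varrho_1$, is at most $e^{-2}/d$. In that case
$$\sum_{i=1}^d\log(d\varrho_i)\le-2+\sum_{i=2}^d(d\varrho_i-1)\le-1 .$$
It follows that $\EE[\Sigma_{k-1}-\Sigma_k]\le-\pi_0/d$. By \eqref{eq:mass}, $\Sigma_N\le C-2N\log d$. Hence
\begin{equation}\label{eq:ent2}
\EE[\Sigma_0]\le C-2N\log d-\pi_0N/d .
\end{equation}
Letting $N\to\infty$ in \eqref{eq:ent1} and \eqref{eq:ent2}, we conclude that
$$\theta=\frac\gamma2\ge\frac12+\frac{\pi_0}{4d\log d}>\frac12 .$$

\subsection{Proof of the upper bound}\label{sec:upper}

We prove assertion (ii) and the upper bound in (i), for Theorems \ref{thm:rwrs} and \ref{thm:mdm} at once. Fix $x\in\RR$ and $\alpha\in(0,1/4)$.

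{\it Step 1: a Lipschitz majorant.} For $L\ge4$ a power of $2$ and an integer $m\ge1$, define
$$g_m(v):=\sup\big\{\log\max(b^r_L(w),L^{-\kappa})-m\,|w-v|_L\ :\ m\le r<\infty,\ w\text{ an environment}\big\}.$$
This function is $m$-Lipschitz for $|\cdot|_L$, takes values in $[-\kappa\log L,0]$, and is nonincreasing in $m$. Any nearly optimal $w$ satisfies $|w-v|_L=O(1/m)$. So Lemma \ref{lem:semi} gives $\lim_mg_m(v)\le\log\max(b_L(v),L^{-\kappa})$. Recall that $\min(\gamma,\kappa)=2\theta_\kappa$. By Proposition \ref{prop:sep} and Fatou's lemma, we can fix $L$, and then $m$, so that $g:=g_m$ satisfies
\begin{equation}\label{eq:Eg}
\EE[g(W)]+\log2\le-(2\theta_\kappa-\alpha)\log L .
\end{equation}

{\it Step 2: a good set of environments.} Given $n$, let $N$ be the largest integer with $L^N\le\sqrt n/\log n$, and set $j_0:=\lfloor\alpha N\rfloor$. Put $\Psi(W):=\sum_{j=j_0}^{N-1}g(W_{L^j})$. If $h$ is absolutely continuous and $h(0)=0$, then
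$$|\Psi(W+h)-\Psi(W)|\le m\int_\RR|h'(y)|\sum_{j=j_0}^{N-1}L^{-j/2}\ind_{\{|y|\le2L^{j+1}\}}\,\dd y\le C\sqrt N\,\|h'\|_{L^2}.$$
Indeed, the squared $L^2$ norm of the sum is $4L\sum_{i,j}L^{-|i-j|/2}\le CN$. Let $\Omega_N$ be the event that
\begin{gather*}
\Psi(W)\le(N-j_0)\big(\EE[g(W)]+\alpha\log L\big),\\
|V_{L^j}-W_{L^j}|_L\le L^{-\nu j}\ \text{ for all }j\ge j_0,\qquad|\xi_z|\le\max(|z|,L^{j_0})\ \text{ for all }z\in\ZZ .
\end{gather*}
We use the Gaussian concentration inequality for the first condition, \eqref{eq:coupling} for the second, and Chebyshev's inequality for the third. This gives
\begin{equation}\label{eq:Omega}
\PP[\Omega_N^c]\le Ce^{-cN}.
\end{equation}
Set $\beta_j:=\max\big(b^{L^j}_L(V_{L^j}),L^{-\kappa}\big)$. When $L^j\ge m$ we have $\log\beta_j\le g(W_{L^j})+m|V_{L^j}-W_{L^j}|_L$. So for $N$ large, on $\Omega_N$, \eqref{eq:Eg} gives
\begin{equation}\label{eq:prod}
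\prod_{j=j_0}^{N-1}(2\beta_j)\le C\,L^{-(N-j_0)(2\theta_\kappa-2\alpha)}.
\end{equation}

{\it Step 3: decomposition over scales.} We work on $\Omega_N$, with $N$ large. Let $T$ be the first time at which $|S|\ge L^N$, and let $P^\xi_z$ be the quenched law with $S_0=z$. Put
$$u_j:=\max_{|z|\le L^j}P^\xi_z\big[Z_k\le L^{3j/2}\text{ for all }k<T\big].$$
Let $j_0\le j<N$ and $|z|\le L^j$. Let $\tau\le T$ be the first time at which $L^{3j/2}-Z\ge(L^{j+1}/2)^{3/2}$ or $|S|\ge L^{j+1}/2$. By \eqref{eq:link}, the probability that $Z_k\le L^{3j/2}$ for all $k<\tau$ is at most $\beta_j$. If $|S_\tau|\le L^{j+i}$ with $i\ge1$, then
$$L^{3j/2}-Z_\tau\le(L^{j+1}/2)^{3/2}+L^{j+i}\le L^{3(j+i)/2}.$$
Moreover $E^\xi_z[\tau]\le CL^{2j+2}$, and $\PP[|X_1|>s]=o(s^{-\kappa})$ with $\kappa\ge2$. So, for $j_0$ large and all $i\ge1$,
$$P^\xi_z\big[|S_\tau|>L^{j+i}\big]\le E^\xi_z[\tau]\;\PP\big[|X_1|>L^{j+i}/2\big]\le L^{-\kappa(i+1)}.$$
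The Markov property at time $\tau$ now yields
$$u_j\le\beta_j\,u_{j+1}+\sum_{i\ge1}L^{-\kappa(i+1)}u_{j+i+1}.$$

Set $U_j:=\prod_{l=j}^{N-1}(2\beta_l)$, with $U_j:=1$ for $j\ge N$. Since $\beta_l\ge L^{-\kappa}$, we have $U_{j+i+1}\le(L^\kappa/2)^iU_{j+1}$. If $u_l\le U_l$ for all $l>j$, it follows that
$$u_j\le(\beta_j+L^{-\kappa})\,U_{j+1}\le U_j .$$
By downward induction, $u_{j_0}\le U_{j_0}$.

{\it Step 4: conclusion.} For $n$ large we have $x\le L^{3j_0/2}$, so $p_n(x,\xi)\le u_{j_0}+\PP[T>n]$. From any starting point, the walk leaves $(-L^N,L^N)$ within $L^{2N}$ steps with probability bounded below. Hence $\PP[T>n]\le Ce^{-c(\log n)^2}$. Together with \eqref{eq:prod}, this shows that on $\Omega_N$
$$p_n(x,\xi)\le C\Big(\frac n{(\log n)^2}\Big)^{-(1-\alpha)(\theta_\kappa-\alpha)}.$$
Since $\alpha$ is arbitrary and $N$ is of order $\log n$, \eqref{eq:Omega} proves (ii). By the Borel--Cantelli lemma, $\Omega_N$ almost surely holds for all large $N$. This proves the upper bound in (i).

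\subsection{Proof of the lower bound}

By \eqref{eq:tail}, \eqref{eq:coupling} and the Borel--Cantelli lemma, almost surely $\Lambda_1(W_{2^i})\le i$ and $|V_{2^i}-W_{2^i}|_2\le2^{-\nu i}$ for all large $i$. So there is a random $i_0$ such that, for $i\ge i_0$, Lemma \ref{lem:steer} applies with $r=2^i$, $v=W_{2^i}$, $w=V_{2^i}$ and $\eta=1$. By \eqref{eq:a2},
\begin{equation}\label{eq:crude}
\log a^{2^i}_2(V_{2^i})\ge-2C_2\,\Gamma(W_{2^i})>-\infty,\qquad i\ge i_0 .
\end{equation}
We set $x_0:=2^{3i_0/2}$.

Fix $L=2^l$ with $l\ge1$, and define
$$G(v):=2C_2\sum_{i=0}^{l-1}\Gamma(v_{2^i}),\qquad
f_m(v):=\inf\big\{\log a^r_L(w):\ m\le r<\infty,\ |w-v|_L<1/m\big\}.$$
The function $f_m$ is upper semicontinuous, hence measurable. It is nondecreasing in $m$, and $\lim_mf_m\ge\log a_L$ by Lemma \ref{lem:semi}. For fixed $m$, \eqref{eq:super}, \eqref{eq:coupling} and \eqref{eq:crude} show that almost surely, for all large $j$,
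$$\log a^{L^j}_L(V_{L^j})\ge\max(f_m,-G)(W_{L^j}).$$
The right side is integrable by \eqref{eq:tail}. We apply the ergodic theorem and then let $m\to\infty$ by monotone convergence. Since all the terms are finite by \eqref{eq:crude}, we obtain
\begin{equation}\label{eq:low}
\liminf_{N\to\infty}\frac1N\sum_{j=i_0}^{N-1}\log a^{L^j}_L(V_{L^j})\ge\EE[\log a_L(W)]\qquad\text{almost surely}.
\end{equation}

Given $n$, let $\rho=L^N$ be the smallest power of $L$ above $\sqrt n\log n$. We first let $x_0-Z$ reach $\rho^{3/2}$, while staying positive and while $|S|<\rho$. We then let it stay positive for $n$ more steps. By \eqref{eq:link} and \eqref{eq:short}, the second stage fails with conditional probability at most $C(\log n)^{-2}(1+|V_\rho|_2^2)$. This tends to $0$ by the law of the iterated logarithm. Thus, by \eqref{eq:super}, for $n$ large,
$$p_n(x_0,\xi)\ge\frac12\prod_{i=i_0}^{li_0-1}a^{2^i}_2(V_{2^i})\prod_{j=i_0}^{N-1}a^{L^j}_L(V_{L^j}).$$
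The first product is positive and does not depend on $n$. Since $N\log L\sim\frac12\log n$, \eqref{eq:low} gives
$$\liminf_{n\to\infty}\frac{\log p_n(x_0,\xi)}{\log n}\ge\frac{\EE[\log a_L(W)]}{2\log L}.$$
The right side tends to $-\theta$ as $L\to\infty$, and $x_0$ does not depend on $L$. As $p_n(x,\xi)$ is nondecreasing in $x$, this completes the proof of Theorem \ref{thm:rwrs}.

For Theorem \ref{thm:mdm}, it remains to replace $x_0$ by $0$. Almost surely some layer $z$ has $\xi_z<0$. The vertical walk is irreducible. So, with positive $P^\xi$-probability, $M$ reaches this layer by vertical steps, moves along it until $Z\le-x_0$, and returns to the layer $0$ by vertical steps. Hence $p_n(0,\xi)\ge c(\xi)\,p_n(x_0,\xi)$ for all $n$, with $c(\xi)>0$. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $\hat p_m$ be the quenched persistence probability of the layered model whose vertical steps are $-X_k$. Set $m:=\lceil n^{2/3}\rceil$ and
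$$\mathcal C_n:=\big\{z\in\ZZ:\ \hat p_m(0,-\xi_{z+\,\cdot})>m^{-1/2}\big\}.$$
We apply assertion (ii) of Theorem \ref{thm:mdm} with $\kappa=2$ and $\vartheta=1/2<\theta_2$. It gives $\PP[z\in\mathcal C_n]\le n^{-c}$ for $n$ large.

Fix $k\ge m$. For $1\le j\le k$, put $\hat X_j:=-X_{k-j+1}$ and $\hat\varepsilon_j:=\varepsilon_{k-j+1}$. The scenery $\hat\xi:=-\xi_{S_k+\,\cdot}$ is independent of these variables. Since $\varepsilon_i\xi_{S_i}=\varepsilon_i\xi_{S_{i-1}}$, the process \eqref{eq:Z} built from $\hat X$, $\hat\varepsilon$ and $\hat\xi$ is $\hat Z_j=Z_{k-j}-Z_k$. If $k$ is a record time, then $\hat Z_j\le0$ for all $j\le m$. Therefore
$$\PP[k\text{ is a record time},\ S_k\notin\mathcal C_n]\le\EE\big[\hat p_m(0,\hat\xi)\,\ind_{\{\hat p_m(0,\hat\xi)\le m^{-1/2}\}}\big]\le m^{-1/2}.$$
So the mean number of record times $k\le n$ with $S_k\notin\mathcal C_n$ is at most $m+nm^{-1/2}\le3n^{2/3}$.

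Since $\xi_z\in\{-1,1\}$, the total number of record times up to $n$ is $\max_{0\le k\le n}Z_k$. By Lemma \ref{lem:inv}(ii) and Donsker's theorem for the scenery, $n^{-3/4}\max_{k\le n}Z_k$ converges in law to a positive multiple of $\sup_{t\le1}\Delta_t$. This limit is almost surely positive. Indeed, by self-similarity, $\PP[\sup_{t\le1}\Delta_t\le0]\le\PP[\sup_{t\le T}\Delta_t\le1]$ for every $T$, and the right side tends to $0$ by Theorem \ref{thm:ks}. As $2/3<3/4$, the corollary follows. \qed

\end{document}
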